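# The asymptotics of a space-time gap probability for Dyson's Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the bulk scaling limit, the eigenvalues of a Hermitian Brownian motion form the extended sine process, an infinite system of nonintersecting paths. Let $P(L,T)$ be the probability that none of these paths meets the straight segment from $(x,t)=(0,0)$ to $(L,T)$. We show that
$$
P(L,T)\sim \frac{2^{1/3}e^{3\zeta'(-1)}}{(L^2+T^2)^{1/8}}\exp\Big(-\frac{L^2}{8}-\frac T4\Big),\qquad L^2+T^2\to\infty,
$$
uniformly in the direction of the segment. The case $T=0$ is Dyson's large gap formula, which we use as a starting value. The case $L=0$ gives the probability that a point in the bulk is not visited up to time $T$, including its decay rate, power-law correction and constant.

## 1. Introduction

For $t>0$ let $g_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$. We denote by $\Xi(t)$ the stationary determinantal process on $\mathbb R$ with the extended sine kernel
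$$
\mathbb K(s,x;t,y)=\frac1{2\pi}\int_{-1}^1e^{(t-s)p^2/2+ip(y-x)}\,dp-\mathbf 1_{s>t}\,g_{s-t}(x-y).\tag{1.1}
$$
This is Dyson's model with $\beta=2$ and density $1/\pi$ [Sp]. It is a reversible diffusion on the space of locally finite configurations, continuous in the vague topology. Its particles are standard Brownian motions repelling each other with drift $\sum_{k\ne j}(X_j-X_k)^{-1}$, taken as a principal value [OT, Thms. 2.1, 2.2].

For $L,T\ge0$ we consider the quantity
$$
P(L,T)=\operatorname{Prob}\big(\text{for every }s\in[0,1],\ \Xi(sT)\text{ has no particle at }sL\big).
$$
Our aim is to prove that, with $\rho=\sqrt{L^2+T^2}$,
$$
P(L,T)=2^{1/3}e^{3\zeta'(-1)}\,\rho^{-1/4}\exp\Big(-\frac{L^2}8-\frac T4\Big)\big(1+O(\rho^{-1})\big),\qquad\rho\to\infty.\tag{1.2}
$$
Here $\zeta$ is the Riemann zeta function, and the error term is uniform on the closed quadrant $L,T\geq 0$.

Let us describe what is known. The number $P(L,0)$ is the Fredholm determinant of the kernel $\sin(x-y)/(\pi(x-y))$ on $(0,L)$, and
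$$
\log P(L,0)=-\frac{L^2}8-\frac14\log\frac L2+\frac{\log2}{12}+3\zeta'(-1)+O(L^{-1}).\tag{1.3}
$$
This was predicted by Dyson [Dy]. Widom [Wi] proved the leading term, and Deift, Its and Zhou [DIZ] obtained the expansion apart from the constant. The constant was established by Krasovsky [Kr] and Ehrhardt [Eh]. A proof with the stated error term is in [DIKZ]. Later extensions, such as those to two intervals [FK] and to general $\beta$ [LG], also concern a single time. For finitely many times, the gap probabilities satisfy partial differential equations [TW, AvM].

Conditions imposed throughout a time interval lead to persistence problems, which have mostly been studied at the edge of the spectrum. Takeuchi and Sano [TS] simulated the persistence of the largest eigenvalue and pointed out that a theory was lacking. Ferrari and Frings [FF] evaluated determinant formulas for the Airy processes numerically, and Ferrari and Liu [FL] found the exact decay rate for the Airy$_1$ process. A fixed number of paths below a moving boundary is treated in [GLMS].

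In the bulk, the corresponding question is the *target problem* [BMS]: how likely is it that no particle reaches a given point before time $T$? For independent Brownian particles with Poisson initial data of density $1/\pi$, the answer is $\exp(-\sqrt{8T/\pi^3})$. For particles with exclusion there are predictions from macroscopic fluctuation theory [MVK]. For Dyson's model we know of no earlier result on this problem.

Formula (1.2) solves it for a target at rest and for a target moving with any constant velocity $v$. If $\tau_v$ is the first time at which a particle meets the target, then
$$
\operatorname{Prob}(\tau_v>T)\sim 2^{1/3}e^{3\zeta'(-1)}(1+v^2)^{-1/8}\,T^{-1/4}\,e^{-v^2T^2/8-T/4},\qquad T\to\infty,
$$
uniformly in $v$. Thus the decay is exponential for $v=0$ and Gaussian otherwise, and one elementary formula covers the transition. For $v=0$, the power $T^{-1/4}$ is the one suggested by the theory of the Fermi edge singularity [ND] for a phase shift $\pi/2$.

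The proof has three steps.

*Step 1.* We write $P(L,T)$ as the determinant of a fixed kernel, built from the error function, on an arc in the complex plane (Section 2). The expression by Brownian hitting probabilities is a bulk version of the continuum statistics formulas of [CQR, BCR]. The reflection principle was also used in [CQR] to make such a formula explicit.

*Step 2.* The kernel is integrable in the sense of [IIKS]. We express two derivatives of $\log P$ through a Riemann–Hilbert problem (Section 3) and analyze it by the steepest descent method with Bessel functions, as in [DIZ] (Section 4). When $L/T\to0$, the two endpoints in this problem merge on the scale $\rho$. The main point is that a single explicit approximation works whether they merge or not.

*Step 3.* We integrate the resulting estimates and take the constant from (1.3) (Section 5). Transporting a constant by means of uniform estimates for a derivative is the strategy of [Kr, DIKZ].

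## 2. A determinant formula

### 2.1. Brownian hitting probabilities

Let $B$ be a standard Brownian motion, started at $x$ under $\mathbb P_x$. For a continuous kernel $k$, we define $\det(I-k)$ by the Fredholm series. By Hadamard's inequality it is continuous under uniform convergence of kernels. It agrees with the operator determinant when $k$ is of trace class.

**Proposition 2.1.** *Let $L\ge0$, $T>0$ and $v=L/T$. Let $H$ be the event that $B_t=vt$ for some $t\in[0,T]$. Then $P(L,T)=\det(I-k)$ on $L^2[-1,1]$, where*
$$
k(q,p)=\frac1{2\pi}\int_{\mathbb R}e^{-ipx}\,\mathbb E_x\big[e^{iqB_T+q^2T/2};H\big]\,dx.\tag{2.1}
$$
*Moreover, $P(L,T)\to P(L,0)$ as $T\to0$ for fixed $L>0$.*

*Proof.* Fix $n\geq1$ and $\varepsilon\in(0,1)$. Put $t_j=2^{-n}jT$ and $A_j=(vt_j-\varepsilon,vt_j+\varepsilon)$ for $0\le j\le2^n$. By (1.1), the probability $P_{n,\varepsilon}$ that $\Xi(t_j)$ has no particle in $A_j$ for any $j$ equals $\det(I+N-UV)$ on $\bigoplus_jL^2(A_j)$. Here $N$ has the blocks $\mathbf 1_{i>j}\,g_{t_i-t_j}(x-y)$, and
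$$
(U\phi)(j,x)=\int_{-1}^1e^{-t_jp^2/2-ipx}\phi(p)\,dp,\qquad
(V\psi)(q)=\frac1{2\pi}\sum_j\int_{A_j}e^{t_jq^2/2+iqy}\psi(j,y)\,dy .
$$
The operator $N$ is nilpotent and of trace class, while $U$ and $V$ are Hilbert–Schmidt. Hence
$$
P_{n,\varepsilon}=\det\big(I-V(I+N)^{-1}U\big).
$$

Let $J$ be the first index with $B_{t_J}\in A_J$, and let $H_{n,\varepsilon}$ be the event that such an index exists. Define
$$
h_p(j,y)\,dy=\int_{\mathbb R}e^{-ipx}\,\mathbb P_x(J=j,\ B_{t_j}\in dy)\,dx .
$$
We have $\int e^{-ipx}g_t(y-x)\,dx=e^{-tp^2/2-ipy}$. Decomposing according to the value of $J$ therefore gives
$$
\big((I+N)h_p\big)(j,y)=e^{-t_jp^2/2-ipy},\qquad y\in A_j.
$$
So $V(I+N)^{-1}U$ has the kernel $(Vh_p)(q)$. Since $e^{iqB_t+q^2t/2}$ is a martingale, this kernel is (2.1) with $H_{n,\varepsilon}$ in place of $H$.

Now let $n\to\infty$ and then $\varepsilon\to0$. By vague continuity, the first limit of $P_{n,\varepsilon}$ is the probability that no particle enters $(vt-\varepsilon,vt+\varepsilon)$ at any time $t\in[0,T]$. Vague continuity also shows that the set of occupied space-time points is closed. Hence the second limit is $P(L,T)$.

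In the same iterated limit, the indicator of $H_{n,\varepsilon}$ tends to that of $H$. As $\int\mathbb P_x(\min_{t\le T}|B_t-vt|\le1)\,dx<\infty$, the kernels converge uniformly to $k$. This proves the formula.

Finally, fix $L>0$ and let $T\to0$. Then $\mathbb P_x(H)\to1$ for $0<x<L$, while
$$
\mathbb P_x(H)\le\mathbb P_0\Big(\max_{t\le T}|B_t|\ge\operatorname{dist}(x,[0,L])\Big).
$$
Thus $k(q,p)\to\frac1{2\pi}\int_0^Le^{i(q-p)x}dx$ uniformly. Interchanging the two Fourier integrals shows that this kernel has the same determinant as the sine kernel on $(0,L)$. $\Box$

### 2.2. The error function kernel

From now on, all roots and logarithms are principal. Put
$$
f(\lambda)=\sqrt\lambda\,e^{\lambda}\operatorname{erf}\sqrt\lambda,\qquad w(\lambda)=\frac{e^{-\lambda}}{\sqrt\lambda}.
$$
The function $f$ is entire and $f(0)=0$. For $L,T>0$ let
$$
\omega=\frac{(L+iT)^2}{2T}=\xi+iL,\qquad r=|\omega| .
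$$
Then
$$
\xi=\frac{L^2-T^2}{2T},\qquad r=\frac{\rho^2}{2T}\ge\frac\rho2,\qquad T=r-\xi.\tag{2.2}
$$
Thus $(L,T)\mapsto\omega$ maps the open quadrant diffeomorphically onto the upper half-plane. Let $\Gamma$ be the parabolic arc $\{T(v+iq)^2/2:|q|\le1\}$, oriented from $\bar\omega$ to $\omega$. It passes to the right of the origin.

**Proposition 2.2.** *For $L,T>0$ we have $P(L,T)=\det(I-\mathcal K)$, where $\mathcal K$ acts on $L^2(\Gamma)$ by integration against $d\mu$ with the kernel*
$$
\mathcal K(\lambda,\mu)=\frac{f(\lambda)-f(\mu)}{\lambda-\mu}\,\frac{w(\mu)}{2\pi i}.
$$
*The function $P$ is smooth for $L,T>0$, and $P(L,T)\to P(0,T)$ as $L\to0$ for fixed $T>0$.*

*Proof.* By the reflection principle and the Cameron–Martin formula,
$$
\mathbb P_x(B_T-vT\in dy,\ H)=e^{-v(y-x)-v^2T/2}g_T(|x|+|y|)\,dy .
$$
With $a=v-ip$ and $b=v-iq$, formula (2.1) becomes
$$
k(q,p)=\frac{e^{-Tb^2/2}}{2\pi}\iint_{\mathbb R^2}e^{ax-by}g_T(|x|+|y|)\,dx\,dy
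=\frac{2e^{-Tb^2/2}}\pi\int_0^\infty g_T(s)\,\frac{a\sinh as-b\sinh bs}{a^2-b^2}\,ds .
$$
The last fraction is the value of $\int_0^s\cosh(ax)\cosh(b(s-x))\,dx$. Next,
$$
2\int_0^\infty g_T(s)\sinh(as)\,ds=e^{Ta^2/2}\operatorname{erf}\big(a\sqrt{T/2}\big).
$$
Putting $\lambda=Ta^2/2$ and $\mu=Tb^2/2$, we obtain
$$
k(q,p)=\frac{\sqrt{T/2}}{\pi}\,e^{-\mu}\,\frac{f(\lambda)-f(\mu)}{\lambda-\mu}.
$$
This expression depends smoothly on $L\ge0$ and $T>0$, which gives the last two assertions. For $L>0$, the point $\mu$ runs through $\Gamma$ backwards as $q$ increases, and $dq=i\,d\mu/\sqrt{2T\mu}$. Substituting in the Fredholm series completes the proof. $\Box$

The kernel $\mathcal K$ is analytic off $(-\infty,0]$. Hence its determinant does not change when the arc is deformed in that domain, and it is a holomorphic function of the two endpoints.

## 3. Two differential identities

In this section and the next we assume that $L,T>0$ and $P(L,T)\neq0$. We write
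$$
\ell(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
The subscripts $+$ and $-$ denote boundary values from the left and right of an oriented contour. Estimates for $\lambda\to\infty$, or for $\lambda$ tending to an endpoint, are meant for fixed $L,T$. In all other estimates the implied constants are absolute.

### 3.1. The Riemann–Hilbert problem

We have $\mathcal K(\lambda,\mu)=\mathbf f(\lambda)^{\mathsf T}\mathbf h(\mu)/(\lambda-\mu)$ with $\mathbf f=(1,f)^{\mathsf T}$ and $\mathbf h=\frac w{2\pi i}(-f,1)^{\mathsf T}$. Put
$$
\mathbf F=(I-\mathcal K)^{-1}\mathbf f,\qquad Y(\lambda)=I-\int_\Gamma\frac{\mathbf F(\mu)\mathbf h(\mu)^{\mathsf T}}{\mu-\lambda}\,d\mu .
$$
We use the following standard facts on integrable operators [IIKS; DIZ, Sec. 2]. One has $\det Y=1$, $\mathbf F=Y\mathbf f$, and $Y_+=Y_-(I-2\pi i\,\mathbf f\mathbf h^{\mathsf T})$ on $\Gamma$. The operator $(I-\mathcal K)^{-1}\mathcal K$ has the kernel
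$$
\frac{w(\mu)}{2\pi i}\,\frac{\det\big(\mathbf F(\mu),\mathbf F(\lambda)\big)}{\lambda-\mu}.\tag{3.1}
$$
In our case $\mathbf F=\mathbf f+\mathcal K\mathbf F$ is entire, so $Y$ grows at most logarithmically at $\omega$ and $\bar\omega$.

Let $\Sigma=\{\xi+iy:|y|\ge L\}$, oriented upwards. The curve $\Gamma\cup\Sigma$ divides the plane into two parts, and the left part contains $(-\infty,0]$. Define
$$
Z=\begin{cases}\ell(\pi^{-1/2})\,Y\,\ell(f)&\text{on the left},\\ \ell(\pi^{-1/2})\,Y\,\ell(f)\,u(-w)&\text{on the right}.\end{cases}
$$
Its first column is the entire function $\mathbf p=\ell(\pi^{-1/2})\mathbf F$.

**Lemma 3.1.** *The function $Z$ is analytic in $\mathbb C\setminus\Sigma$, has determinant one, and satisfies $Z_+=Z_-u(w)$ on $\Sigma$. As $\lambda\to\infty$,*
$$
Z=\big(I+O(\lambda^{-1})\big)\begin{cases}\ell(1/w),&\operatorname{Re}\lambda<\xi,\\ \ell(1/w)\,u(-w),&\operatorname{Re}\lambda>\xi.\end{cases}
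$$

*Proof.* The jump matrix of $Y$ equals $\ell(f)u(-w)\ell(-f)$. Hence $Z$ has no jump on $\Gamma$ and has the stated jump on $\Sigma$. The behavior at infinity follows from $Y=I+O(\lambda^{-1})$ and
$$
\frac1w-f=\sqrt\lambda\,e^\lambda\operatorname{erfc}\sqrt\lambda=\pi^{-1/2}+O(\lambda^{-1}),\qquad|\arg\lambda|\le\pi.\qquad\Box
$$

### 3.2. The identities

Let $\partial_\xi$ and $\partial_\eta$ denote the derivatives with respect to the real and imaginary parts of $\omega$. A prime denotes $d/d\lambda$.

**Proposition 3.2.** *We have*
$$
\partial_\xi\log P=\tfrac12(Z^{-1}Z')_{11}(0),\qquad
\partial_\eta\log P=-\frac1\pi\operatorname{Re}\Big[w(\omega)\det\big(\mathbf p(\omega),\mathbf p'(\omega)\big)\Big].
$$

*Proof.* Changing $\xi$ amounts to translating the arc. From $f'=(1+\frac1{2\lambda})f+\pi^{-1/2}$ and $w'=-(1+\frac1{2\lambda})w$ we obtain
$$
(\partial_\lambda+\partial_\mu)\mathcal K(\lambda,\mu)=-\frac12\,\frac{f(\lambda)}\lambda\,\frac{w(\mu)}{2\pi i\mu}.
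$$
Hence $\partial_\xi\log P$ is one half of the $(2,2)$ entry of
$$
\int_\Gamma\Big((I-\mathcal K)^{-1}\frac{\mathbf f}\lambda\Big)(\mu)\,\frac{\mathbf h(\mu)^{\mathsf T}}\mu\,d\mu.\tag{3.2}
$$
The identity $\frac1{(\lambda-\mu)\mu}=\frac1\lambda\big(\frac1{\lambda-\mu}+\frac1\mu\big)$ shows that $(I-\mathcal K)(\mathbf F/\lambda)=Y(0)\mathbf f/\lambda$. Therefore (3.2) equals $-Y(0)^{-1}Y'(0)$, a matrix of trace zero. This gives $\partial_\xi\log P=\frac12(Y^{-1}Y')_{11}(0)$. Since $f(0)=0$, we may replace $Y$ by $Z$.

The logarithmic derivative of a Fredholm determinant with respect to its upper endpoint is minus the resolvent kernel at that endpoint. By (3.1), the Wirtinger derivative of $\log P$ is thus
$$
\partial_\omega\log P=-\frac{w(\omega)}{2\pi i}\det\big(\mathbf p(\omega),\mathbf p'(\omega)\big).
$$
As $P$ is real, $\partial_\eta\log P=-2\operatorname{Im}\partial_\omega\log P$. $\Box$

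## 4. The asymptotic analysis

### 4.1. Notation and contours

Put
$$
z=\lambda-\xi,\qquad\gamma=\sqrt{z^2+L^2},\qquad\hat w=\frac{e^{-\lambda}}{\sqrt{-\lambda}}.
$$
Then $w=\mp i\hat w$ for $\pm\operatorname{Im}\lambda>0$. The function $\gamma$ is analytic in $\mathbb C\setminus\Sigma$ with $\operatorname{Re}\gamma>0$. On the upper and lower rays of $\Sigma$ we have $\gamma_+=e^{-i\pi}\gamma_-$ and $\gamma_+=e^{i\pi}\gamma_-$, respectively.

Since $(\gamma+z)(\gamma-z)=L^2$, both factors have positive real part off $\Sigma$. By (2.2),
$$
(T-z+\gamma)(T-z-\gamma)=-2T\lambda.\tag{4.1}
$$

Define
$$
\Omega=\{\operatorname{Re}\gamma^2<0\},\qquad\mathcal D=\{|\gamma|<\rho/4\},\qquad\Lambda=\partial\Omega\setminus\mathcal D,\qquad\mathcal C=\partial\mathcal D\cup\Lambda .
$$
The set $\Omega$ is bounded by a hyperbola with vertices $\omega$ and $\bar\omega$, and it does not meet the real axis. The rays $\Sigma$ divide it into a left part $\Omega_+$ and a right part $\Omega_-$. The set $\mathcal D$ is bounded by a Cassini curve with foci $\omega$ and $\bar\omega$. It may have one or two components, and we never need to distinguish these cases.

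**Lemma 4.1.**

(a) *On $\overline{\mathcal D}$ we have $|z|\le5\rho/4$, $|T-z|\ge3\rho/4$ and $|\lambda|\ge r/2$. The set $\overline{\mathcal D}$ does not meet $[0,\infty)$.*

(b) *We have $\operatorname{dist}(0,\mathcal C)\ge r/2$ and $\operatorname{dist}(\omega,\mathcal C)\ge\rho/40$.*

(c) *The part of $\mathcal C$ in any disc of radius $s$ has length at most $6\pi s$.*

*Proof.* (a) We always have $\min|z\mp iL|\le|\gamma|$, and $|T\mp iL|=\rho$. This gives the first two bounds, and the third follows from (4.1). For $\lambda\ge0$ we have $\gamma\ge L\geq\rho/2$ if $\xi\ge0$, and $\gamma\ge r\ge\rho/2$ if $\xi<0$.

(b) On $\partial\Omega$, with $x=\operatorname{Re}z$, we have $|\lambda|^2=(\xi+x)^2+x^2+L^2\ge r^2/2$. Together with (a), this gives the first claim. If $\lambda\in\mathcal C$ and $s=|\lambda-\omega|$, then $s(s+2L)\ge|\gamma|^2\ge\rho^2/16$. This gives the second.

(c) The contour lies on a real algebraic curve of degree six, so Crofton's formula applies. $\Box$

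Define $S=Z\,\ell(\mp1/w)$ in $\Omega_\pm$, and $S=Z$ elsewhere. By Lemma 3.1,
$$
S_+=S_-\begin{pmatrix}0&w\\-1/w&0\end{pmatrix}\quad\text{on }\Sigma.\tag{4.2}
$$
The jumps of $S$ on $\partial\Omega$ are $\ell(\pm1/w)$. As $\lambda\to\infty$ outside $\Omega$, the function $1/w$ is exponentially small on the left, and $w$ is exponentially small on the right. Consequently, in all directions,
$$
S=\big(I+O(\lambda^{-1})\big)S_\infty,\qquad
S_\infty=\begin{cases}I,&\operatorname{Re}z<0,\\ \begin{pmatrix}0&-w\\1/w&0\end{pmatrix},&\operatorname{Re}z>0.\end{cases}
$$

### 4.2. The approximation away from the endpoints

Let
$$
M=M_0\,e^{\chi\sigma_3},\qquad
M_0=\frac1{\sqrt{2\gamma}}\begin{pmatrix}1&-1\\\gamma+z&\gamma-z\end{pmatrix},\qquad
\chi=\frac12\Big(\lambda+\gamma+\log\frac{T+\gamma-z}{\sqrt{2T}}\Big).
$$

**Lemma 4.2.** *The function $M$ is analytic in $\mathbb C\setminus\Sigma$, has determinant one, and satisfies the jump relation (4.2). With $\kappa=e^{\xi/2}(2T)^{-1/4}$,*
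$$
M=\kappa^{\sigma_3}\big(I+O(\lambda^{-1})\big)S_\infty,\qquad\lambda\to\infty .
$$

*Proof.* Analyticity holds because $\gamma$ and $T+\gamma-z$ lie in the right half-plane. On $\Sigma$, (4.1) gives $e^{\chi_++\chi_-}=1/\hat w$. On the upper and lower rays we have $\gamma_+^{-1/2}=\pm i\gamma_-^{-1/2}$ and $w=\mp i\hat w$, respectively. It follows that the second column of $M_+$ is $w$ times the first column of $M_-$. Likewise, the first column of $M_+$ is $-1/w$ times the second column of $M_-$.

Now let $\lambda\to\infty$. For $\operatorname{Re}z<0$,
$$
\gamma+z=O(\lambda^{-1}),\qquad e^{\chi}=\kappa\sqrt{2\gamma}\,\big(1+O(\lambda^{-1})\big).
$$
For $\operatorname{Re}z>0$,
$$
\gamma-z=O(\lambda^{-1}),\qquad e^{-\chi}=\kappa w\sqrt{2\gamma}\,\big(1+O(\lambda^{-1})\big).
$$
Inserting these relations into $M$ proves the last assertion. $\Box$

### 4.3. The approximation near the endpoints

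On $\overline{\mathcal D}$ put $t=\gamma/(T-z)$ and $\theta=\operatorname{artanh}t$. By Lemma 4.1(a), $|t|\le1/3$ and $\hat w$ is analytic there.

The functions $\sqrt{-2T\lambda}$ and $(T-z)\sqrt{1-t^2}$ are analytic in $\mathcal D$ and have the same square by (4.1). They agree at $\omega$ and $\bar\omega$. Each component of $\mathcal D$ contains one of these points, by the minimum principle for $\gamma^2$. So the two functions coincide, and
$$
\frac{T+\gamma-z}{\sqrt{-2T\lambda}}=e^\theta .
$$
Numerator and denominator both lie in the right half-plane, so we may take logarithms. With $\hat w^{-1/2}=e^{\lambda/2}(-\lambda)^{1/4}$ we find
$$
M=E\,Q\,e^{\gamma\sigma_3/2}\,\hat w^{-\sigma_3/2}\quad\text{in }\mathcal D,\tag{4.3}
$$
where
$$
Q=\frac1{\sqrt{2\gamma}}\begin{pmatrix}1&-1\\\gamma&\gamma\end{pmatrix},\qquad
E=M_0\,e^{\theta\sigma_3/2}Q^{-1}=\ell(z)\begin{pmatrix}\cosh\frac\theta2&\gamma^{-1}\sinh\frac\theta2\\[2pt]\gamma\sinh\frac\theta2&\cosh\frac\theta2\end{pmatrix}.
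$$
For fixed $z$, the function $\theta$ is odd in $\gamma$. Hence $E$ is analytic in all of $\mathcal D$.

Using the modified Bessel functions, define
$$
Z^{\rm loc}=E\,\Phi\,\hat w^{-\sigma_3/2},\qquad
\Phi=\frac1{\sqrt{2\pi}}\begin{pmatrix}\pi I_0(\gamma/2)&-K_0(\gamma/2)\\\pi\gamma I_1(\gamma/2)&\gamma K_1(\gamma/2)\end{pmatrix}.
$$
Let $S^{\rm loc}=Z^{\rm loc}\ell(\mp1/w)$ in $\Omega_\pm$, and $S^{\rm loc}=Z^{\rm loc}$ elsewhere.

**Lemma 4.3.** *The function $Z(Z^{\rm loc})^{-1}$ is analytic in $\mathcal D$. For $\rho\geq1$,*
$$
\rho^{\sigma_3/2}\,S^{\rm loc}M^{-1}\rho^{-\sigma_3/2}=I+O(\rho^{-1})\quad\text{on }\partial\mathcal D .
$$

*Proof.* We use the standard properties of Bessel functions [Ol, Ch. 7]. The Wronskian relation gives $\det\Phi=1$. The second row of $\Phi$ is $2\gamma\,\partial_\gamma$ applied to the first, and
$$
K_0(e^{\pm i\pi}x)=K_0(x)\mp i\pi I_0(x).\tag{4.4}
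$$
Hence $\Phi_+=\Phi_-u(\mp i)$ on the upper and lower rays. This means $Z^{\rm loc}_+=Z^{\rm loc}_-u(w)$. Thus $Z(Z^{\rm loc})^{-1}$ has no jump. It grows at most like the square of a logarithm at $\omega$ and $\bar\omega$, so these singularities are removable.

Write $S^{\rm loc}=E\widetilde\Phi\,\hat w^{-\sigma_3/2}$. Outside $\Omega$ we have $|\arg\gamma|\le\pi/4$ and $\widetilde\Phi=\Phi$. Inside $\Omega$ only the first column changes. By (4.4), the entry $\pi I_0(\gamma/2)$ is replaced by $\pm iK_0(e^{\pm i\pi}\gamma/2)$ when $\mp\operatorname{Im}\gamma>0$, and the second row is still $2\gamma\,\partial_\gamma$ of the first. In all cases, the large argument expansions yield
$$
\widetilde\Phi=Q\big(I+O(\gamma^{-1})\big)e^{\gamma\sigma_3/2}
$$
uniformly for $|\gamma|\ge1/4$. By (4.3),
$$
S^{\rm loc}M^{-1}=EQ\big(I+O(\rho^{-1})\big)(EQ)^{-1}\quad\text{on }\partial\mathcal D.
$$
The matrix $\rho^{\sigma_3/2}EQ=\rho^{\sigma_3/2}M_0e^{\theta\sigma_3/2}$ has determinant one. It is bounded on $\partial\mathcal D$ by Lemma 4.1(a). This completes the proof. $\Box$

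### 4.4. The error estimate

Define
$$
R=\rho^{\sigma_3/2}\kappa^{\sigma_3}\,S\,M^{-1}\rho^{-\sigma_3/2}\quad\text{outside }\mathcal D .
$$
Inside $\mathcal D$, use the same formula with $S^{\rm loc}$ in place of $M$. By Lemmas 4.2 and 4.3, $R$ is analytic in $\mathbb C\setminus\mathcal C$ and has bounded boundary values. Moreover, $\det R=1$ and $R=I+O(\lambda^{-1})$ at infinity.

We need David's theorem [Da] in the following form. Suppose a contour consists of a bounded number of rectifiable arcs, and its length in each disc of radius $s$ is at most $Cs$. Then the boundary values of the Cauchy integral define bounded operators on $L^2$ of the contour. Their norms depend only on $C$ and the number of arcs.

**Proposition 4.4.** *There is an absolute constant $\rho_0$ such that, for $\rho>\rho_0$,*
$$
R(\lambda)=I+O(d^{-1}),\qquad R'(\lambda)=O(d^{-2}),\qquad d=\operatorname{dist}(\lambda,\mathcal C).
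$$

*Proof.* Orient $\mathcal C$ and write $R_+=R_-(I+W)$. On $\partial\mathcal D$ we have $W=O(\rho^{-1})$ by Lemma 4.3. On $\Lambda$, conjugating $\ell(\pm1/w)$ by $\rho^{\sigma_3/2}M$ gives
$$
W=\pm\frac{\sqrt{2T\lambda}}{T+\gamma-z}\,\frac{e^{-\gamma}}{2\gamma}\begin{pmatrix}-(\gamma-z)&-\rho\\(\gamma-z)^2/\rho&\gamma-z\end{pmatrix}.
$$
There $|\gamma|\ge\rho/4$ and $\operatorname{Re}\gamma=|\gamma|/\sqrt2$. Also $|z|\le5|\gamma|$ and $|T-z-\gamma|\le10|\gamma|$. Since $\operatorname{Re}(\gamma-z)>0$,
$$
|T+\gamma-z|\ge\max\Big(T,\frac{L^2}{|\gamma+z|}\Big)\ge\frac{\rho^2}{12|\gamma|}.
$$
By (4.1), the first fraction in $W$ is therefore $O(|\gamma|/\rho)$. Hence
$$
W=O\big(\rho^{-2}|\gamma|^2e^{-|\gamma|/\sqrt2}\big)\quad\text{on }\Lambda.
$$

The set $\{|\gamma|\le s\}$ is covered by two discs of radius $s$. So Lemma 4.1(c) gives
$$
\|W\|_{L^\infty}=O(\rho^{-1}),\qquad\|W\|_{L^1}=O(1),\qquad\|W\|_{L^2}=O(\rho^{-1/2}).
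$$
Now
$$
R(\lambda)=I+\frac1{2\pi i}\int_{\mathcal C}\frac{R_-(\mu)W(\mu)}{\mu-\lambda}\,d\mu.\tag{4.5}
$$
The function $R_--I$ belongs to $L^2(\mathcal C)$. David's theorem, with Lemma 4.1(c), yields
$$
\|R_--I\|_{L^2}\le C\big(\|W\|_{L^2}+\|W\|_{L^\infty}\|R_--I\|_{L^2}\big)
$$
with an absolute constant $C$. For large $\rho$ it follows that $\|R_--I\|_{L^2}=O(\rho^{-1/2})$, and then $\|R_-W\|_{L^1}=O(1)$. Both estimates now follow from (4.5). $\Box$

### 4.5. The derivatives of the gap probability

**Proposition 4.5.** *For $\rho>\rho_0$,*
$$
\partial_\xi\log P=\frac T{4r}+\frac T{8r^2}+O(r^{-2}),\qquad
\partial_\eta\log P=-\frac L4-\frac L{4r}+O(\rho^{-1}).
$$

*Proof.* The origin lies outside $\overline\Omega\cup\overline{\mathcal D}$. Near it, $Z$ is a constant matrix times $R\rho^{\sigma_3/2}M$. At $\lambda=0$ we have
$$
\gamma=r,\qquad\gamma+z=T,\qquad\gamma-z=r+\xi,\qquad T+\gamma-z=2r.
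$$
Using $\gamma'=z/\gamma$ and $(M_0^{-1}M_0')_{11}=1/(2\gamma)$, we obtain
$$
(M^{-1}M')_{11}(0)=\frac1{2r}+\frac12\Big(\frac Tr-\frac{r+\xi}{2r^2}\Big)=\frac T{2r}+\frac T{4r^2}.
$$
The remaining contribution to $(Z^{-1}Z')_{11}(0)$ is
$$
\frac1{2r}\big(\rho^{-1/2}(r+\xi),\ \rho^{1/2}\big)\,R(0)^{-1}R'(0)\begin{pmatrix}\rho^{1/2}\\\rho^{-1/2}T\end{pmatrix}.
$$
The row is $O(r\rho^{-1/2})$ and the column is $O(\rho^{1/2})$. By Proposition 4.4 and Lemma 4.1(b), $R(0)^{-1}R'(0)=O(r^{-2})$. So this contribution is $O(r^{-2})$, and Proposition 3.2 gives the first formula.

Near $\omega$, the column $\mathbf p$ is a constant matrix of determinant one times
$$
\sqrt{\pi/2}\;\hat w^{-1/2}R\,\rho^{\sigma_3/2}\mathbf v,\qquad
\mathbf v=E\begin{pmatrix}I_0(\gamma/2)\\\gamma I_1(\gamma/2)\end{pmatrix}=\ell(z)\begin{pmatrix}v_1\\v_2\end{pmatrix}.
$$
As $\lambda\to\omega$,
$$
v_1=1+O(\gamma^2),\qquad v_2=\Big(\frac14+\frac1{2(T-z)}\Big)\gamma^2+O(\gamma^4).
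$$
Since $(\gamma^2)'=2z$, and $z=iL$ at $\omega$, we get
$$
\det(\mathbf v,\mathbf v')(\omega)=1+v_2'(\omega)=\frac{iL}2+\frac T{T-iL}.
$$
The derivative of $R$ contributes $\det(\tilde{\mathbf v},R^{-1}R'\tilde{\mathbf v})$ at $\omega$, where $\tilde{\mathbf v}=\rho^{\sigma_3/2}(1,iL)^{\mathsf T}=O(\rho^{1/2})$. This is $O(\rho^{-1})$ by Proposition 4.4 and Lemma 4.1(b). As $w(\omega)=-i\hat w(\omega)$, we arrive at
$$
w(\omega)\det(\mathbf p,\mathbf p')(\omega)=-\frac{i\pi}2\Big(\frac{iL}2+\frac{T(T+iL)}{\rho^2}\Big)+O(\rho^{-1}).
$$
The second formula follows from Proposition 3.2 and $T/\rho^2=1/(2r)$. $\Box$

## 5. The final result

We now remove the assumption $P\neq0$ and integrate. Let
$$
G=\{(L,T):L>0,\ T>0,\ \rho>\rho_0\}.
$$
By Proposition 4.5, on each compact subset of $G$ an inequality $|\nabla P|\le CP$ holds wherever $P>0$. It also holds where $P=0$, because $P$ is smooth and nonnegative. By Gronwall's inequality, the zero set of $P$ is both open and closed in the connected set $G$. By (1.3) and Proposition 2.1, $P(L,T)>0$ when $L$ is large and $T$ is small enough. Hence $P>0$ throughout $G$.

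Put
$$
\Delta(L,T)=\log P(L,T)+\frac{L^2}8+\frac T4+\frac14\log\rho .
$$
From $T=r-\xi$ and $\rho^2=2rT$ we compute
$$
\partial_\xi T=-\frac Tr,\qquad\partial_\xi\log\rho=-\frac T{2r^2},\qquad
\partial_\eta T=\frac Lr,\qquad\partial_\eta\log\rho=\frac L{2r^2}+\frac L{\rho^2}.
$$
Proposition 4.5 therefore says that $\partial_\xi\Delta=O(r^{-2})$ and $\partial_\eta\Delta=O(\rho^{-1})$. In the original variables we have $\partial_T=-(r/T)\,\partial_\xi$ and $\partial_L=\partial_\eta+(L/T)\,\partial_\xi$. Thus, on $G$,
$$
\partial_T\Delta=O(\rho^{-2}),\qquad\partial_L\Delta=O(\rho^{-1}).\tag{5.1}
$$

By the first estimate, $c(L)=\lim_{T\to\infty}\Delta(L,T)$ exists for every $L>0$, and
$$
\Delta(L,T)-c(L)=O\Big(\int_T^\infty\frac{dt}{L^2+t^2}\Big)=O(\rho^{-1}).\tag{5.2}
$$
By the second estimate, $\Delta(L_1,T)-\Delta(L_2,T)=O(|L_1-L_2|/T)$ for $T>\rho_0$. Letting $T\to\infty$ shows that $c(L)=c$ does not depend on $L$.

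The continuity statements in Propositions 2.1 and 2.2 extend (5.2) to the boundary cases $T=0$ and $L=0$. In particular, $\Delta(L,0)=c+O(L^{-1})$. Comparison with (1.3) gives
$$
c=\frac{\log2}3+3\zeta'(-1).
$$
We have proved the following result.

**Theorem 5.1.** *Uniformly for $L\ge0$ and $T\ge0$, as $L^2+T^2\to\infty$,*
$$
P(L,T)=\frac{2^{1/3}e^{3\zeta'(-1)}}{(L^2+T^2)^{1/8}}\exp\Big(-\frac{L^2}8-\frac T4\Big)\Big(1+O\big((L^2+T^2)^{-1/2}\big)\Big).
$$
*In particular, the probability that no particle of the stationary Dyson model visits the origin during $[0,T]$ equals*
$$
2^{1/3}e^{3\zeta'(-1)}\,T^{-1/4}e^{-T/4}\big(1+O(T^{-1})\big).
$$
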